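\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\h}{\mathcal{H}_{N,m,q}(\mu)}
\newcommand{\Her}{\mathrm{H}}
\newcommand{\Lag}{\mathrm{L}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On an elementary derivation of the asymptotics of Hermite and Laguerre Hankel determinants with integer Fisher-Hartwig exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Garoni's asymptotic formula, with its relative error $O(1/N)$, for the Hankel determinants
$$
\det_{j,k=0}^{N-1}\left[\int_\Omega dx\,\omega_N(x)\prod_{i=1}^m|\mu_i-x|^{2q_i}\,x^{j+k}\right],
$$
where $\omega_N$ is a scaled Hermite or Laguerre weight, the $\mu_i$ are distinct points of the bulk, and the $q_i$ are positive integers. After normalization, the determinant equals a Gram determinant of fixed size. A $2\times2$ differential system, common to the two weights, shows that the Gram matrix is asymptotically block diagonal and that each block reduces to a Hilbert matrix. The only analytic estimate needed beyond Taylor expansion comes from one integration by parts. No saddle point or Riemann-Hilbert analysis is used, and no asymptotic result is quoted.
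\end{abstract}

\section{Introduction}

Let $\omega_N$ be a weight on an interval $\Omega\subseteq\mathbb{R}$. For $\mu=(\mu_1,\dots,\mu_m)$ and $q=(q_1,\dots,q_m)$, put
\begin{equation}
H_{M,N,m,q}(\mu):=\int_{\Omega^M}\Delta_M^2(x)\prod_{l=1}^M\left(\omega_N(x_l)\prod_{i=1}^m|\mu_i-x_l|^{2q_i}\right)dx,
\label{integral}
\end{equation}
where $\Delta_M(x):=\prod_{j<k}(x_k-x_j)$. We write $H_{M,N}$ for the integral with $m=0$. By Heine's identity, (\ref{integral}) is $M!$ times the $M\times M$ Hankel determinant of the moments of $\omega_N(x)\prod_i|\mu_i-x|^{2q_i}$, a symbol with Fisher-Hartwig zeros at the $\mu_i$. Our subject is the large $N$ behavior of
\begin{equation}
\h:=\frac{H_{N,N,m,q}(\mu)}{H_{N+|q|,N}},\qquad |q|:=q_1+\dots+q_m.
\label{ratio}
\end{equation}

\subsection{Random matrix theory}

The quotient $H_{N,N,m,q}(\mu)/H_{N,N}$ is the mean of $\prod_i|\det(\mu_i-X)|^{2q_i}$ for an $N\times N$ matrix $X$ from the unitary ensemble with weight $\omega_N$. We treat the Gaussian and Laguerre ensembles. Their weights, their limiting eigenvalue densities $\rho$, and the interiors $B$ of the supports of $\rho$ are
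\begin{align}
\omega_N(x)&=e^{-2Nx^2}, & \Omega&=\mathbb{R}, & \rho(x)&=\frac2\pi\sqrt{1-x^2}, & B&=(-1,1),
\label{Hermite}\\
\omega_N(x)&=x^\alpha e^{-4Nx}, & \Omega&=(0,\infty), & \rho(x)&=\frac2\pi\sqrt{\frac1x-1}, & B&=(0,1),
\label{Laguerre}
\end{align}
with $\alpha>-1$ fixed. We call these the Hermite and Laguerre cases.

\subsection{Asymptotics of Hankel determinants}

Motivated in part by the density matrices of impenetrable bosons, Forrester and Frankel \cite{FF} conjectured the leading behavior of (\ref{ratio}) for real $q_i>-1/2$. Garoni \cite{Garoni} proved their formula for integer exponents, in the following form. Here $G$ is Barnes' function, so that $G(n+1)=\prod_{k=0}^{n-1}k!$.

\begin{thm}[Garoni]
Let $\omega_N$ be given by (\ref{Hermite}) or (\ref{Laguerre}), let $q_1,\dots,q_m$ be positive integers, and let $\mu_1,\dots,\mu_m$ be distinct points of $B$. Then, as $N\to\infty$,
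\begin{equation}
\begin{split}
\h&=N^{\sum_{i=1}^m(q_i^2-q_i)}\prod_{i=1}^m\frac{G^2(q_i+1)}{G(2q_i+1)}\,(2\pi)^{q_i^2-q_i}\,\frac{\rho(\mu_i)^{q_i^2}}{\omega_N(\mu_i)^{q_i}}\\
&\quad\times\prod_{1\le i<j\le m}|\mu_j-\mu_i|^{-2q_iq_j}\left[1+O\left(\frac1N\right)\right].
\end{split}
\label{main}
\end{equation}
\end{thm}

Our proof also shows that the error is uniform on compact sets of such $\mu$.

The proof in \cite{Garoni} converts (\ref{ratio}) into a $2|q|$-fold contour integral. It then requires a multidimensional saddle point analysis with an integrand that vanishes at the saddles, together with Selberg integrals and the asymptotics of $G$. Non-integer exponents were treated by Krasovsky \cite{Krasovsky} in the Hermite case. More general weights were treated by Berestycki, Webb and Wong \cite{BWW}, Charlier \cite{Charlier}, and Charlier and Gharakhloo \cite{CG}, the last of which covers the Laguerre case. These works go far beyond the Theorem in generality, but all rest on Riemann-Hilbert steepest descent. The error stated for root singularities in \cite{Krasovsky,Charlier,CG} is $O(\log N/N)$.

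The closest precedent for our approach is Section 4 of Br\'ezin and Hikami \cite{BH}. They observe that integer moments of a characteristic polynomial are confluent limits of eigenvalue correlation functions, and they recover the leading term for $m=1$ by inserting the sine kernel limit as a known input. Strahov and Fyodorov \cite{SF} combine the same determinantal structure with Riemann-Hilbert asymptotics. To obtain the Theorem along these lines, one needs the kernel and its derivatives, on and off the diagonal, with error $O(1/N)$. Such estimates are usually drawn from Plancherel-Rotach asymptotics, and thus again from steepest descent.

The simplification offered here is a direct derivation of these estimates, for both weights at once and without approximating any individual polynomial. The differential system for two consecutive orthonormal functions determines the kernel locally up to a single number, its value on the diagonal. We find that number by integrating an exact first order equation against an explicit function. The differential systems are classical, and their use in random matrix theory is familiar from Tracy and Widom \cite{TW} and from Haagerup and Thorbj{\o}rnsen \cite{HT}. The idea of applying Stein's method to a differential equation for the eigenvalue density is due to G\"otze and Tikhomirov \cite{GT}, who obtained the rate $O(1/N)$ for these two ensembles. Lemma \ref{density} below is a short bulk version of that idea.

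Section \ref{Gram} reduces $\h$ to a determinant of size $|q|$, and Section \ref{Asymptotics} finds its asymptotics. Apart from standard determinant identities, we quote only the Christoffel-Darboux formula and the basic formulas for Hermite and Laguerre polynomials recalled in Section \ref{system section}.

\section{Gram determinant formula}
\label{Gram}

From now on $M:=N+|q|$. Let $p_k(x)=\kappa_kx^k+\cdots$, with $\kappa_k>0$, be the orthonormal polynomials for $\omega_N$, and define
\begin{equation}
\phi_k:=\sqrt{\omega_N}\,p_k,\qquad \Phi:=(\phi_0,\dots,\phi_{M-1})^T,\qquad K(x,y):=\Phi(x)\cdot\Phi(y).
\end{equation}
We begin with a form of the usual integration formula for correlation functions \cite{Mehta}.

\begin{lemma}
\label{integration}
If $0\le n<M$ and $w_1,\dots,w_n\in\mathbb{R}^M$, then
\begin{equation}
\int_{\Omega^{M-n}}\det[w_1,\dots,w_n,\Phi(x_1),\dots,\Phi(x_{M-n})]^2\,dx=(M-n)!\det_{j,k=1}^n[w_j\cdot w_k],
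\end{equation}
where an empty determinant is $1$.
\end{lemma}

\begin{proof}
Take the Laplace expansion along the first $n$ columns. Since the $\phi_k$ are orthonormal, the minors formed from the last $M-n$ columns are pairwise orthogonal in $L^2(\Omega^{M-n})$, and each has squared norm $(M-n)!$. The integral is therefore $(M-n)!$ times the sum of the squared $n\times n$ minors of $[w_1,\dots,w_n]$. Now apply the Cauchy-Binet formula.
\end{proof}

Let $T$ be the $|q|\times|q|$ matrix, indexed by the pairs $(i,k)$ with $1\le i\le m$ and $0\le k<q_i$, whose entries are the Taylor coefficients
\begin{equation}
T_{(i,k),(j,l)}:=[\xi^k\eta^l]\ \frac1N\,K\left(\mu_i+\frac\xi N,\mu_j+\frac\eta N\right).
\label{T}
\end{equation}

\begin{prop}
\label{exact}
For every $N\ge1$,
\begin{equation}
\h=\frac{N!}{M!}\,N^{\sum_{i=1}^mq_i^2}\prod_{i=1}^m\omega_N(\mu_i)^{-q_i}\prod_{1\le i<j\le m}|\mu_j-\mu_i|^{-2q_iq_j}\cdot\det T.
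\label{exact formula}
\end{equation}
\end{prop}

\begin{proof}
Row operations give
\begin{equation}
\det[\Phi(y_1),\dots,\Phi(y_M)]^2=c\,\Delta_M^2(y)\prod_{l=1}^M\omega_N(y_l)
\label{Slater}
\end{equation}
for a constant $c$, and Lemma \ref{integration} with $n=0$ shows that $c=M!/H_{M,N}$.

Split the first $|q|$ variables into groups of sizes $q_1,\dots,q_m$, and call the remaining ones $x_1,\dots,x_N$. Divide (\ref{Slater}) by the squared Vandermonde determinant of each group. On the left, this replaces the columns of group $i$ by divided differences of $\Phi$ of orders $0,\dots,q_i-1$. As the variables of that group tend to $\mu_i$, these converge to the vectors $w_{i,k}:=\Phi^{(k)}(\mu_i)/k!$. Hence
\begin{multline*}
\det[w_{1,0},\dots,w_{m,q_m-1},\Phi(x_1),\dots,\Phi(x_N)]^2
=c\prod_{i=1}^m\omega_N(\mu_i)^{q_i}\prod_{i<j}|\mu_j-\mu_i|^{2q_iq_j}\\
\times\Delta_N^2(x)\prod_{l=1}^N\left(\omega_N(x_l)\prod_{i=1}^m|\mu_i-x_l|^{2q_i}\right).
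\end{multline*}
Integrate over $\Omega^N$. The last line gives $H_{N,N,m,q}(\mu)$. By Lemma \ref{integration}, the left side gives $N!\det[w_{i,k}\cdot w_{j,l}]$. Since $w_{i,k}\cdot w_{j,l}=N^{k+l+1}T_{(i,k),(j,l)}$ and $\sum_{k=0}^{q_i-1}(2k+1)=q_i^2$, we obtain (\ref{exact formula}).
\end{proof}

\section{Asymptotics}
\label{Asymptotics}

It remains to estimate $T$. Unless stated otherwise, $O$-terms refer to $N\to\infty$ and are uniform on compact subsets of $B$.

\subsection{The differential system}
\label{system section}

Put $u:=\phi_M$, $v:=\phi_{M-1}$ and $\Psi:=(u,v)^T$. The two cases are handled together by setting
\begin{equation}
(\sigma,b,r):=
\begin{cases}
\left(1,\ 0,\ \sqrt{M/N}\right) & \text{Hermite},\\[2mm]
\left(x,\ \dfrac{2M+\alpha}{4N},\ \dfrac{\sqrt{M(M+\alpha)}}{2N}\right) & \text{Laguerre},
\end{cases}
\qquad t:=\frac{x-b}{r}.
\end{equation}
Up to $O(1/N)$, the pair $(b,r)$ equals $(0,1)$ or $(1/2,1/2)$ respectively. So when $x$ is in a compact subset of $B$ and $N$ is large, $t$ is in a fixed compact subset of $(-1,1)$, and
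\begin{equation}
\rho_N(x):=\frac{2r\sqrt{1-t^2}}{\pi\sigma}=\rho(x)+O(1/N).
\label{rhoN}
\end{equation}

We recall some formulas from \cite[Sections 5.1 and 5.5]{Szego}. Let $\Her_n$ and $\Lag_n=\Lag_n^{(\alpha)}$ be the standard Hermite and Laguerre polynomials, with leading coefficients $2^n$ and $(-1)^n/n!$. Up to a positive factor independent of $n$, the polynomial $p_n(x)$ is
$$
(2^nn!)^{-1/2}\,\Her_n(\sqrt{2N}x)\qquad\text{or}\qquad(-1)^n\sqrt{n!/\Gamma(n+\alpha+1)}\;\Lag_n(4Nx).
$$
In both cases $\kappa_{M-1}/\kappa_M=r/2$. Orthonormality and the Christoffel-Darboux formula \cite[Theorem 3.2.2]{Szego} therefore give
\begin{equation}
\int_\Omega x\,uv\,dx=\frac r2,\qquad K(x,y)=\frac r2\,\frac{\det[\Psi(x),\Psi(y)]}{x-y}.
\label{CD}
\end{equation}
The differentiation formulas and three-term recurrences, in the variable $z$, give
\begin{align*}
\Her_n'&=2n\Her_{n-1}, & \Her_{n-1}'&=2z\Her_{n-1}-\Her_n,\\
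z\Lag_n'&=n\Lag_n-(n+\alpha)\Lag_{n-1}, & z\Lag_{n-1}'&=n\Lag_n-(n+\alpha-z)\Lag_{n-1}.
\end{align*}
For $n=M$ these read
\begin{align*}
p_M'&=2Nr\,p_{M-1}, & p_{M-1}'&=4Nx\,p_{M-1}-2Nr\,p_M &&\text{(Hermite)},\\
xp_M'&=Mp_M+2Nr\,p_{M-1}, & xp_{M-1}'&=(4Nx-M-\alpha)p_{M-1}-2Nr\,p_M &&\text{(Laguerre)}.
\end{align*}
Including the factor $\sqrt{\omega_N}$, we find in both cases
\begin{equation}
\frac{d\Psi}{dx}=NA\Psi,\qquad A(x):=\frac{2r}{\sigma}\begin{pmatrix}-t&1\\-1&t\end{pmatrix}.
\label{system}
\end{equation}
Letting $y\to x$ in (\ref{CD}) then yields, for all $x\in\Omega$,
\begin{equation}
\frac{K(x,x)}N=\frac r2\det[A\Psi,\Psi]=\frac{r^2}{\sigma}E,\qquad E:=u^2+v^2-2tuv.
\label{diagonal}
\end{equation}

\subsection{The kernel on the diagonal}

The next lemma rests on the fact that, for either weight, $E$ nearly satisfies the first order differential equation of the semicircle $\sqrt{1-t^2}$.

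\begin{lemma}
\label{density}
For $x\in B$ we have $\Psi(x)=O(1)$ and $K(x,x)/N=\rho(x)+O(1/N)$.
\end{lemma}

\begin{proof}
Use $t$ as the variable and denote $d/dt$ by a dot. The range of $t$ is $J=\mathbb{R}$ or $J=(-b/r,\infty)$. It contains $(-1,1)$, since $b\ge r$ in the Laguerre case. Put $D:=v^2-u^2$ and $\varepsilon:=1/(4Nr^2)$. The system (\ref{system}) says that $2\varepsilon\sigma\dot u=v-tu$ and $2\varepsilon\sigma\dot v=tv-u$. It follows that $\dot E=-2uv$ and $\varepsilon\sigma\dot D=t(u^2+v^2)-2uv$, and hence
\begin{equation}
(1-t^2)\dot E+tE=\varepsilon\sigma\dot D.
\label{ode}
\end{equation}
By orthonormality and the first identity in (\ref{CD}), we have $\int_\Omega E\,dx=2-1=1$. Thus
\begin{equation}
\int_JE\,dt=\frac1r,\qquad\int_J|D|\,dt\le\frac2r.
\label{mass}
\end{equation}

To extract a value of $E$ from (\ref{ode}), define for $t>-1$
$$
h(t):=\int_0^\infty\frac{ds}{P^2},\qquad P:=1+2ts+s^2=(s+t)^2+1-t^2,
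$$
so that $\dot h=-4\int_0^\infty sP^{-3}\,ds$. Both $h$ and $|\dot h|$ are decreasing, and $t|\dot h|\le2h$ because $2ts\le P$. Moreover,
\begin{equation}
3th-(1-t^2)\dot h=1,\qquad h(t)+h(-t)=\frac{\pi}{2(1-t^2)^{3/2}}\quad\text{for }|t|<1.
\label{h}
\end{equation}
The first identity holds for all $t>-1$. It follows on integrating $3tP^{-2}+4(1-t^2)sP^{-3}=-\partial_s[(1+ts)P^{-2}]$ over $s>0$. The second is the elementary evaluation of $\int_{\mathbb{R}}P^{-2}ds$.

Given $t_0$ in a compact subset of $(-1,1)$, let $g(t):=h(t)$ for $t>t_0$ and $g(t):=-h(-t)$ for $t<t_0$. On both sides of $t_0$ we have $3tg-(1-t^2)\dot g=1$. Also $g$ and $(1+|t|)\dot g$ are bounded, uniformly in $t_0$. Since $\sigma$ is $1$ or $b+rt$, the derivative of $\sigma g$ is $O(1)$ on all of $J\setminus\{t_0\}$. With $F:=(1-t^2)E-\varepsilon\sigma D$, equation (\ref{ode}) gives
\begin{equation}
\frac{d}{dt}(gF)=-E-\varepsilon D\,\frac{d}{dt}(\sigma g),\qquad t\ne t_0.
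\label{parts}
\end{equation}
For fixed $N$, the function $F$ tends to zero at both ends of $J$. At infinity it decays exponentially. At the Laguerre endpoint $x=0$, both $\sigma D$ and $E=xK(x,x)/(Nr^2)$ are $O(x^{1+\alpha})$. Integrating (\ref{parts}) on each side of $t_0$ and using (\ref{mass}), we obtain
$$
[h(t_0)+h(-t_0)]\,F(t_0)=\frac1r+O(1/N).
$$
By (\ref{h}), this means that
\begin{equation}
E(t_0)=\frac{2}{\pi r}\sqrt{1-t_0^2}+O\left(\frac{1+|D(t_0)|}{N}\right).
\label{E}
\end{equation}
Finally, $|D|\le u^2+v^2\le E/(1-|t|)$ for $|t|<1$. For large $N$ the term containing $D$ in (\ref{E}) can therefore be absorbed into the left side. This shows that $E$, and with it $u^2+v^2$, is $O(1)$. The error in (\ref{E}) is then $O(1/N)$, and the lemma follows from (\ref{diagonal}) and (\ref{rhoN}).
\end{proof}

\subsection{The Taylor coefficients of the kernel}

For power series in $\xi$ and $\eta$, we write $f\simeq\tilde f$ if each fixed coefficient of $f-\tilde f$ is $O(1/N)$. This relation is preserved by products of series whose coefficients are each $O(1)$. It also survives the cancellation of a factor $\xi-\eta$, because $f=(\xi-\eta)e$ implies
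\begin{equation}
[\xi^k\eta^l]\,e=\sum_{n=0}^l\,[\xi^{k+1+n}\eta^{l-n}]\,f.
\label{division}
\end{equation}

\begin{lemma}
\label{kernel}
For $x,y\in B$,
\begin{equation}
\frac1N\,K\left(x+\frac\xi N,y+\frac\eta N\right)\simeq
\begin{cases}
\dfrac{\sin[\pi\rho(x)(\xi-\eta)]}{\pi(\xi-\eta)} & \text{if }y=x,\\[3mm]
0 & \text{if }y\ne x.
\end{cases}
\end{equation}
The second case is uniform when $|x-y|$ is bounded below.
\end{lemma}

\begin{proof}
Differentiating (\ref{system}) gives $N^{-k}\Psi^{(k)}=A_k\Psi$, where $A_1=A$ and $A_{k+1}=A_kA+A_k'/N$. The matrix $A$ and each of its derivatives are $O(1)$. By induction the same is true of $A_k$, and $A_k=A^k+O(1/N)$. As $\Psi=O(1)$ by Lemma \ref{density}, we conclude that
\begin{equation}
\Psi(x+\xi/N)\simeq e^{\xi A(x)}\Psi(x).
\label{frozen}
\end{equation}
In particular, each coefficient of $\Psi(x+\xi/N)$ is $O(1)$. If $y\ne x$, so is each coefficient of $[x-y+(\xi-\eta)/N]^{-1}$, and the second case follows from (\ref{CD}).

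Now let $y=x$ and $\lambda:=\pi\rho_N(x)$. The matrix $A$ has trace $0$ and determinant $\lambda^2$, so $e^{\xi A}\Psi=\cos(\lambda\xi)\Psi+\lambda^{-1}\sin(\lambda\xi)A\Psi$. Using (\ref{CD}), (\ref{frozen}) and (\ref{diagonal}) in turn,
$$
\frac{\xi-\eta}N\,K\left(x+\frac\xi N,x+\frac\eta N\right)\simeq\frac r2\det[e^{\xi A}\Psi,e^{\eta A}\Psi]=\frac{\sin[\lambda(\xi-\eta)]}{\lambda}\,\frac{K(x,x)}N.
$$
By (\ref{rhoN}) and Lemma \ref{density}, the right side is $\simeq\pi^{-1}\sin[\pi\rho(x)(\xi-\eta)]$. Cancelling $\xi-\eta$ by (\ref{division}) completes the proof.
\end{proof}

\subsection{Proof of the Theorem}

By (\ref{T}) and Lemma \ref{kernel}, $T$ differs by $O(1/N)$ from a block diagonal matrix that does not depend on $N$. Its $i$th block $S_i$ consists of the coefficients of $\xi^k\eta^l$, for $0\le k,l<q_i$, in
$$
\frac{\sin[\pi\rho_i(\xi-\eta)]}{\pi(\xi-\eta)}=e^{-\ii\pi\rho_i\xi}\,e^{\ii\pi\rho_i\eta}\cdot\rho_i\int_0^1e^{2\pi\ii\rho_is(\xi-\eta)}\,ds,\qquad\rho_i:=\rho(\mu_i).
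$$
The two exponential prefactors multiply the coefficient matrix on the left and right by triangular matrices with unit diagonal, so they do not affect its determinant. Therefore
$$
\det S_i=\det_{k,l=0}^{q_i-1}\left[\rho_i\,\frac{(2\pi\ii\rho_i)^k(-2\pi\ii\rho_i)^l}{k!\,l!\,(k+l+1)}\right]
=\frac{\rho_i^{q_i^2}\,(2\pi)^{q_i^2-q_i}}{G^2(q_i+1)}\det_{k,l=0}^{q_i-1}\left[\frac1{k+l+1}\right].
$$
Cauchy's determinant formula evaluates the Hilbert determinant:
$$
\det_{k,l=0}^{n-1}\left[\frac1{k+l+1}\right]=\frac{\prod_{0\le k<l<n}(l-k)^2}{\prod_{k,l=0}^{n-1}(k+l+1)}=\frac{G^4(n+1)}{G(2n+1)}.
$$
Since $T$ has fixed size and each $\det S_i$ is bounded away from zero on compact subsets of $B$, we obtain
\begin{equation}
\det T=\prod_{i=1}^m\frac{G^2(q_i+1)}{G(2q_i+1)}\,(2\pi)^{q_i^2-q_i}\,\rho(\mu_i)^{q_i^2}\left[1+O\left(\frac1N\right)\right].
\end{equation}
Substituting this and $N!/M!=N^{-|q|}[1+O(1/N)]$ into Proposition \ref{exact} gives (\ref{main}). \qed

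\end{document}
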